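\documentclass[peerreview]{IEEEtran}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bsigma}{\bm{\sigma}}

\begin{document}

\title{A Short Proof of an Improved Gilbert--Varshamov Bound for Permutation Codes Correcting Multiple Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Nguyen, Chee, and Vu proved that there are permutation codes of length $n$ and size $\Omega_t(n!\log n/n^{2t})$ correcting $t$ deletions, which exceeds the Gilbert--Varshamov bound by a factor of $\log n$. Their proof counts triangles in a graph and then applies a theorem on the independence number of graphs with few triangles. We give a short proof that needs neither step and uses no outside result. Each permutation is labeled by a random linear hash of its consecutive pairs and by one parity bit, and a union bound shows that some label yields a large code. The argument gives the stronger bound $n!/(84t(n+1)^{2t-1/2})$ for all $n\ge t\ge1$, so the factor $\log n$ improves to $\sqrt n$.
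\end{abstract}

\section{Introduction}

In the rank modulation scheme for flash memories~\cite{jiang2009rank}, data is stored as a permutation, and the loss of a cell deletes one of its symbols. We consider the symbol-invariant model of Gabrys et al.~\cite{gabrys2016codes}, in which the surviving symbols keep their values. Correcting $t$ such deletions amounts to having minimum distance greater than $t$ in the Ulam metric~\cite{farnoud2013error,gabrys2016codes}. Let $M(n,t)$ be the largest size of such a code of length $n$. Levenshtein~\cite{levenshtein1992perfect} showed that $M(n,1)=(n-1)!$. For fixed $t\ge2$, the order of $M(n,t)$ is unknown. Sphere packing gives $O_t(n!/n^t)$, and the Gilbert--Varshamov (GV) argument gives $\Omega_t(n!/n^{2t})$.

Jiang and Vardy~\cite{jiang2004asymptotic} improved the GV bound in the Hamming metric by showing that the graph of confusable words is locally sparse. Alon et al.~\cite{alon2024logarithmically} carried this method over to binary deletion codes. For permutations, Wang, Nguyen, Chee, and Vu~\cite[Theorem~1]{wang2024permutation} used it to prove
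\begin{equation}\label{eq:old}
M(n,t)\ge\Omega_t\left(\frac{n!\log n}{n^{2t}}\right).
\end{equation}
They show by a case analysis that the graph has $O_t(n!\,n^{3t})$ triangles. The logarithm then comes from an extension~\cite{bollobas} of the Ajtai--Koml\'os--Szemer\'edi theorem~\cite{ajtai1980note}. Recently, Wu et al.~\cite{wu2026systematic} took \eqref{eq:old} as their benchmark and adapted the triangle count to a second deletion model. For $t\ge2$, we know of no other proof of \eqref{eq:old} and of no stronger bound.

A different method is due to En Gad~\cite{engad2026}, who obtained $t$-deletion codes over a fixed alphabet with redundancy $(2t-1)\log n+O(\log\log n)$. He labels a word by a random linear hash of its substring counts, and separates confusable words with the same hash by one more bit. To show that this bit exists, he proves that most words lie in bipartite components of the remaining graph, by extracting linearly independent witnesses from odd cycles and counting them. As he notes, a similar scheme of labeling and then coloring appears in Li, Gabrys, and Farnoud~\cite{li2025constructing}. His theorem requires the length to be large in terms of the alphabet, so it does not cover permutations.

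In this work, we prove \eqref{eq:old} directly, with $\sqrt n$ in place of $\log n$. The plan of a random linear hash followed by one bit is En Gad's. The description of a permutation by the successors of its symbols, and the fact that moving one symbol changes at most three successors, are taken from~\cite{wang2024permutation}; see also~\cite{chee2014breakpoint}. Our contribution is a formula for the extra bit: it is the parity of the number of confusable permutations that have the same hash and are larger in a lexicographic order. This bit can be checked one pair at a time, so we never examine cycles or components, and pairwise independence of the hash is enough. In exchange, we save $\frac12\log n$ bits over the GV bound, about half of what~\cite{engad2026} saves for words.

Section~\ref{sec:notation} sets up the notation. Section~\ref{sec:gv} states and proves the bound. Section~\ref{sec:decoding} observes that the resulting codes can be decoded in polynomial time, and Section~\ref{sec:conclusion} closes with some questions.

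\section{Notation and Preliminaries}\label{sec:notation}

Throughout, $n\ge t\ge1$ are integers, $N=n+1$, and $[n]=\{1,\dots,n\}$. We write $\cS_n$ for the set of permutations $\bpi=(\pi_1,\dots,\pi_n)$ of $[n]$, viewed as sequences. Logarithms are binary.

\subsection{Basic Definitions}

\begin{definition}
Given $\bpi\in\cS_n$, place $\pi_1,\dots,\pi_n,N$ clockwise on a circle. A pair $(a,b)$ is an \emph{arc} of $\bpi$ if $b$ comes directly after $a$. In that case $a$ is the \emph{predecessor} of $b$, and $b$ is the \emph{successor} of $a$. Let $\be(\bpi)\in\{0,1\}^{[N]\times[N]}$ be the indicator vector of the arcs of $\bpi$, regarded as an integer vector.
\end{definition}

Following the arcs from $N$ reads off $\bpi$, so the map $\be$ is injective.

\begin{definition}
For $x\in[n]$ and $y\in[N]$, the \emph{move} $(x,y)$ takes $x$ off the circle and puts it back directly after $y$. If $x=y$, it does nothing. A \emph{script} $S$ is a sequence of $t$ moves, and $\bpi S$ is the permutation obtained by applying them to $\bpi$ in order.
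\end{definition}

A move names symbols rather than positions, and its effect is local. Let $a$ and $b$ be the predecessor and successor of $x$, and let $c$ be the successor of $y$. If $y\in\{a,x\}$, the move $(x,y)$ changes nothing. Otherwise, it replaces three arcs:
\begin{equation}\label{eq:move}
(a,x),\ (x,b),\ (y,c)\quad\longrightarrow\quad(a,b),\ (y,x),\ (x,c).
\end{equation}

\begin{example}
The move $(5,4)$ turns $(2,5,1,4,3)$ into $(2,1,4,5,3)$. It replaces the arcs $(2,5),(5,1),(4,3)$ by $(2,1),(4,5),(5,3)$.
\end{example}

\subsection{Permutation Code}

Two distinct permutations in $\cS_n$ are \emph{confusable} if they have a common subsequence of length $n-t$. Let $\cB_t(\bpi)$ be the set of permutations confusable with $\bpi$. A set $\cC\subseteq\cS_n$ is a \emph{$t$-deletion permutation code} if no two of its members are confusable. Its redundancy is $\log(n!/|\cC|)$, and $M(n,t)$ is the largest size of such a set. We need the following standard fact.

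\begin{proposition}\label{prop:script}
The permutations of the form $\bpi S$, where $S$ is a script, are exactly $\bpi$ and the members of $\cB_t(\bpi)$. In particular, $|\cB_t(\bpi)|\le N^{2t}$.
\end{proposition}

\begin{IEEEproof}
A script leaves at least $n-t$ symbols of $[n]$ unmoved, and these keep their order. Conversely, let $\bpi$ and $\bsigma$ have a common subsequence of length $n-t$. List the other symbols as $x_1,\dots,x_t$ in their order in $\bsigma$, and let $y_i$ be the predecessor of $x_i$ in $\bsigma$. Then $y_i$ is $N$, a symbol of the common subsequence, or one of $x_1,\dots,x_{i-1}$. Apply the moves $(x_1,y_1),\dots,(x_t,y_t)$ to $\bpi$. By induction, after the $i$th move, the common subsequence together with $x_1,\dots,x_i$ is ordered as in $\bsigma$. The last move therefore produces $\bsigma$.
\end{IEEEproof}

\section{Improved GV Bound}\label{sec:gv}

This section proves our main result.

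\begin{theorem}\label{thm:main}
For all integers $n\ge t\ge1$,
\[
M(n,t)\ge\frac{n!}{84\,t\,(n+1)^{2t-1/2}}.
\]
\end{theorem}

Since $n+1\le2n$ and $\log n\le2\sqrt n$, Theorem~\ref{thm:main} implies \eqref{eq:old}.

The idea is to look at the changes that scripts can make to $\be(\bpi)$, and to count those that preserve a linear hash and point in a ``positive'' direction. When we make one such change, it is no longer available, while almost all other changes are unaffected. So the count usually drops by exactly one, and its parity distinguishes the two permutations.

Fix an order on the coordinates $[N]\times[N]$. Call a vector with entries in $\{0,1,-1\}$ \emph{positive} if it is nonzero and its first nonzero entry is $1$. For $\bpi\in\cS_n$, let
\[
\Delta(\bpi)=\{\text{positive vectors of the form }\be(\bpi S)-\be(\bpi),\text{ where }S\text{ is a script}\}.
\]
The first lemma says that this set barely changes between confusable permutations.

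\begin{lemma}\label{lem:local}
If $\bpi$ and $\bsigma$ are confusable, then $|\Delta(\bpi)\setminus\Delta(\bsigma)|\le10t^2N^{2t-1}$.
\end{lemma}

\begin{IEEEproof}
Let $\bd=\be(\bsigma)-\be(\bpi)$, and let $T$ be the set of symbols that occur in a pair $(a,b)$ with $d_{a,b}\ne0$. By Proposition~\ref{prop:script}, $t$ moves lead from $\bpi$ to $\bsigma$. By \eqref{eq:move}, each move involves at most five symbols. Hence $|T|\le5t$.

Take any $\bpi',\bsigma'\in\cS_n$ with $\be(\bsigma')-\be(\bpi')=\bd$, and any move $(x,y)$ with $x,y\notin T$. Each of $x$ and $y$ has the same predecessor and successor in $\bpi'$ as in $\bsigma'$. By \eqref{eq:move}, the move adds the same vector to $\be(\bpi')$ and to $\be(\bsigma')$, so their difference remains $\bd$. Applying this $t$ times, starting from $\bpi$ and $\bsigma$, we get
\[
\be(\bpi S)-\be(\bpi)=\be(\bsigma S)-\be(\bsigma)
\]
for every script $S$ that names no symbol of $T$. Thus each vector of $\Delta(\bpi)\setminus\Delta(\bsigma)$ comes from a script with a symbol of $T$ in one of its $2t$ entries. There are at most $2t\cdot5t\cdot N^{2t-1}$ such scripts.
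\end{IEEEproof}

Let $q$ be the smallest power of $3$ with $q\ge7tN^{2t-1/2}$. Choose $\bw\in\F_q^{[N]\times[N]}$ uniformly at random, and for an integer vector $\bv$ put $h(\bv)=\sum_{a,b}v_{a,b}w_{a,b}\in\F_q$. Two distinct positive vectors $\bd,\bd'$ remain distinct modulo $3$, and both have leading entry $1$. They are therefore linearly independent over $\F_q$, and
\begin{equation}\label{eq:pair}
\Pr[h(\bd)=h(\bd')=0]=q^{-2}.
\end{equation}
Define the \emph{label} of $\bpi$ by
\[
\ell(\bpi)=\big(h(\be(\bpi)),\ z(\bpi)\bmod2\big),\qquad\text{where}\quad z(\bpi)=|\{\bd\in\Delta(\bpi):h(\bd)=0\}|.
\]
There are only $2q$ labels, yet confusable permutations share one with probability much smaller than $1/q$.

\begin{lemma}\label{lem:collision}
If $\bpi$ and $\bsigma$ are confusable, then $\Pr[\ell(\bpi)=\ell(\bsigma)]\le20t^2N^{2t-1}/q^2$.
\end{lemma}

\begin{IEEEproof}
Let $X$ be the symmetric difference of $\Delta(\bpi)$ and $\Delta(\bsigma)$. It does not depend on $\bw$, and $|X|\le20t^2N^{2t-1}$ by Lemma~\ref{lem:local}. Exchanging $\bpi$ and $\bsigma$ if necessary, assume that $\bd=\be(\bsigma)-\be(\bpi)$ is positive. Then $\bd\in\Delta(\bpi)$ by Proposition~\ref{prop:script}. On the other hand, $\bd\notin\Delta(\bsigma)$, because $\be(\bsigma)+\bd$ has the entry $2$ wherever $\bd$ has the entry $1$. So $\bd\in X$.

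Suppose that $\ell(\bpi)=\ell(\bsigma)$. The first coordinates give $h(\bd)=0$. The second coordinates show that $z(\bpi)+z(\bsigma)$ is even, so $h$ vanishes on an even number of vectors of $X$. Hence $h(\bd)=h(\bd')=0$ for some $\bd'\in X\setminus\{\bd\}$. By \eqref{eq:pair} and a union bound over $\bd'$, this has probability at most $|X|/q^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Call $\bpi$ \emph{good} if no member of $\cB_t(\bpi)$ has the same label as $\bpi$. By Proposition~\ref{prop:script} and Lemma~\ref{lem:collision}, a given permutation fails to be good with probability at most
\[
N^{2t}\cdot\frac{20t^2N^{2t-1}}{q^2}\le\frac{20}{49}<\frac12.
\]
So for some $\bw$, at least $n!/2$ permutations are good. At least $n!/(4q)$ of them have the same label, and these form a $t$-deletion permutation code. Finally, $4q<84tN^{2t-1/2}$ by the choice of $q$.
\end{IEEEproof}

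\section{Decoding}\label{sec:decoding}

The code just obtained is specified by $\bw$ and one label, which together take $O_t(n^2\log n)$ bits. This description suffices for decoding.

\begin{corollary}
For fixed $t$ and every $n\ge t$, there is a $t$-deletion permutation code of length $n$ with redundancy at most $(2t-\frac12)\log n+O_t(1)$ that, given its description, can be decoded in time $n^{3t+O(1)}$.
\end{corollary}

\begin{IEEEproof}
Take the code from the proof of Theorem~\ref{thm:main}, and suppose that $t$ symbols are deleted from a codeword $\bpi$. List the at most $n^t$ permutations that contain the received word as a subsequence, and compute the label of each by running through all scripts. Every permutation on the list other than $\bpi$ is confusable with $\bpi$. Since $\bpi$ is good, it is the only one that carries the label of the code.
\end{IEEEproof}

For comparison, the codes that~\cite{wang2024permutation} builds from Hamming-metric codes have redundancy at most $(3t-1)\log n+o(\log n)$. They are algebraic and need only one call to a Hamming-metric decoder, whereas ours depend on a random choice and are decoded by enumeration.

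\section{Conclusion}\label{sec:conclusion}

We proved that $M(n,t)\ge\Omega_t(n!/n^{2t-1/2})$, which contains the bound of~\cite{wang2024permutation}, from the locality of moves and the pairwise independence of a linear hash. It is natural to ask whether the finer analysis of~\cite{engad2026} yields the exponent $2t-1$ for permutations. We also leave open how to find a suitable $\bw$ deterministically and how to encode efficiently.

\end{document}
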